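\documentclass[a4paper]{amsart}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{qn}[thm]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Forb}{Forb}
\DeclareMathOperator{\tp}{tp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\sub}{\subseteq}
\newcommand{\emp}{\varnothing}
\newcommand{\Fr}{Fra\"{i}ss\'{e} }

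\title[Products of conjugacy classes via cycle amalgamation]{Products of conjugacy classes in the automorphism groups of ultrahomogeneous structures via cycle amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C15, 20B27, 20E32, 20E45}
\keywords{automorphism group, simple, covering number, hypertournament, semigeneric tournament}

\begin{document}

\begin{abstract}
Bernert, Sullivan, Winkel and Yang proved that the generic $n$-hypertournament and the semigeneric tournament have simple automorphism groups. We show that in the first group the product of any three non-trivial conjugacy classes contains every non-trivial element, and that in the second group two classes suffice. Both numbers are optimal. More generally, $k$ classes suffice for every transitive structure, other than a pure set, with strong amalgamation and amalgamation around $k$-cycles, and this is optimal for each $k \geq 3$. No stationary independence relation is needed. It follows that the generic $H_4$-free $3$-hypertournament and all of Sullivan's continuum-many ultrahomogeneous hypertournaments have simple automorphism groups, which answers questions of the above authors.
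\end{abstract}

\maketitle

\section{Introduction}

All languages in this paper are relational. A countably infinite structure is a \emph{\Fr structure} if it is ultrahomogeneous: each isomorphism between two of its finite substructures is the restriction of an automorphism. It is \emph{strong} if its age has strong amalgamation, and \emph{transitive} if its automorphism group is. Bernert, Sullivan, Winkel and Yang (\cite[Theorems A and D]{BSWY26}) proved that two kinds of strong \Fr structure, the generic $n$-hypertournament and the semigeneric tournament, have simple automorphism groups. We find exactly how many conjugates of one element of these groups are needed to express another. We also give a general criterion for simplicity, with an optimal bound, which covers structures that earlier methods did not reach.

\subsection{Background}

\subsubsection*{Classical results}

Truss showed that the automorphism group of the random graph is simple (\cite{Tru85}), and later that each of its non-trivial elements is a product of three conjugates of any other (\cite{Tru03}). Products of conjugacy classes in the infinite symmetric group were studied by Droste (\cite{Dro85}) and Moran (\cite{Mor85}), among others.

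\subsubsection*{Stationary independence relations}

Building on a Baire category argument of Lascar (\cite{Las92}), Macpherson and Tent (\cite{MT11}) proved that $\Aut(M)$ is simple when $M$ is transitive, has free amalgamation and satisfies $\Aut(M) \neq \Sym(M)$. Tent and Ziegler (\cite{TZ13}) recast the argument in terms of stationary independence relations, and showed that in this situation each element is a product of $16$ conjugates of $g^{\pm 1}$, for any $g \neq 1$. Their method has been applied to generalised metric spaces (\cite{EHKLZ21}), and Li (\cite{Li19}) extended it to the asymmetric \emph{stationary weak independence relations} (SWIRs). The two simplicity theorems of \cite{BSWY26} concern structures with no SWIR, and are proved by passing to an expansion which has one. No bound on the number of conjugates is stated for them.

\subsubsection*{Hypertournaments}

An \emph{$n$-hypertournament} is a set together with an orientation of each of its $n$-subsets. Here an orientation is an orbit of the alternating group on the enumerations of the subset, and the chosen enumerations are called \emph{edges}. The \emph{generic $n$-hypertournament} $\mb{T}_n$ is the \Fr limit of the class of all finite $n$-hypertournaments.

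For $n \geq 3$, Sullivan (\cite{Sul26}) calls a finite $n$-hypertournament $T$ \emph{pair-cancelling} if $|T| > n$ and, for all distinct $v, w \in T$ and every linear order on $T \setminus \{v,w\}$, some but not all increasing $(n-2)$-tuples $\bar u$ make $(\bar u, v, w)$ an edge. For any family $\mc{P}$ of these, the class $\Forb(\mc{P})$ of finite $n$-hypertournaments embedding no member of $\mc{P}$ has strong amalgamation, and this yields continuum-many \Fr structures for each $n$. The basic example is Cherlin's \emph{generic $H_4$-free $3$-hypertournament} $\mb{W}$ (see \cite{CHKN21}), where $H_4$ is the coherently oriented boundary of a tetrahedron. Whether $\Aut(\mb{W})$ is simple is asked in \cite[Question 8.3]{BSWY26}, and \cite{Sul26} records that the normal subgroups are unknown both for $\mb{W}$ and for the new examples.

For odd $n \geq 3$, an $n$-hypertournament is \emph{even} if, in some (equivalently, any) linear order, each $(n+1)$-set contains an even number of increasing edges. The finite even $n$-hypertournaments also form a strong amalgamation class (see \cite{Kon26}).

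\subsection{New results: a criterion for simplicity}

\begin{defn}
For an infinite group $G$, let $\kappa(G)$ be the least $r$ such that $C_1 \cdots C_r \supseteq G \setminus \{1\}$ for all non-trivial conjugacy classes $C_1, \ldots, C_r$ of $G$. If there is no such $r$, let $\kappa(G) = \infty$.
\end{defn}

If $\kappa(G) < \infty$ then $G$ is simple. In that case the inclusion holds for every $r \geq \kappa(G)$, since each non-trivial class has more than one element.

\begin{defn} \label{d:cycle}
Let $k \geq 3$. A strong \Fr structure $M$ has \emph{$k$-cycle amalgamation} if the following holds. Let $X$ and $E_i$ ($i \in \Z/k\Z$) be pairwise disjoint finite sets, possibly empty. Suppose that each \emph{piece} $X \cup E_i \cup E_{i+1}$ carries a structure in $\Age(M)$, and that these structures agree where they overlap. Then some structure in $\Age(M)$ on $X \cup \bigcup_i E_i$ induces all of them.
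\end{defn}

For $k = 3$ this is the familiar disjoint $3$-amalgamation property. The general definition is modelled on Shelah's property $\mathrm{NSOP}_k$ (\cite{She96}).

\begin{thmA}
Let $k \geq 3$, and let $M$ be a transitive strong \Fr structure with $k$-cycle amalgamation such that $\Aut(M) \neq \Sym(M)$. Then $\kappa(\Aut(M)) \leq k$, and in particular $\Aut(M)$ is simple. For each $k$, equality holds for some such $M$.
\end{thmA}

The hypothesis has a group-theoretic form. Write $G = \Aut(M)$, and $G_{(A)}$ for the pointwise-stabiliser of $A$. By Proposition \ref{p:bounded}, $M$ has $k$-cycle amalgamation for some $k$ exactly when there is $\ell$ with $G_{(A \cap B)} = (G_{(A)} G_{(B)})^\ell$ for all finite $A, B$. It would not be enough to assume that $G_{(A)}$ and $G_{(B)}$ generate $G_{(A \cap B)}$, since this holds in the non-simple group $\Aut(\mb{Q}, <)$.

\subsection{New results: hypertournaments, free amalgamation and the semigeneric tournament}

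\begin{thmB} \hfill
\begin{enumerate}[label=(\roman*)]
\item For each $n \geq 2$ we have $\kappa(\Aut(\mb{T}_n)) = 3$.
\item If $M$ is the \Fr limit of $\Forb(\mc{P})$ for a family $\mc{P}$ of pair-cancelling $n$-hypertournaments, then $\kappa(\Aut(M)) \leq 4$. In particular $\Aut(\mb{W})$ is simple.
\item If $M$ is the generic even $n$-hypertournament, then $\kappa(\Aut(M)) \leq 3$.
\end{enumerate}
\end{thmB}

Kone\v{c}n\'y (\cite{Kon26}) conjectures that, for $n \geq 3$, the only other countably infinite ultrahomogeneous $n$-hypertournament is the dense circular order. So Theorem B covers his whole list apart from this classical structure.

\begin{thmC}
Let $M$ be a transitive \Fr structure with free amalgamation such that $\Aut(M) \neq \Sym(M)$. Then $\kappa(\Aut(M)) \leq 4$, with equality for the generic triangle-free graph.
\end{thmC}

The lower bounds in Theorems B(i) and C hold even when all the classes are equal. Thus the $16$ conjugates of $g^{\pm 1}$ in \cite{TZ13} can be replaced by four conjugates of $g$ for every non-trivial element, and in general by no fewer.

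The semigeneric tournament $\mb{S}$, defined in Section \ref{s:sg}, is imprimitive and does not satisfy the hypotheses of Theorem A. A refinement of the proof gives a smaller value.

\begin{thmD}
We have $\kappa(\Aut(\mb{S})) = 2$. In particular, each non-trivial automorphism of $\mb{S}$ is a product of two conjugates of any other.
\end{thmD}

\subsection{The approach: growing a surface}

Given non-trivial $g_1, \ldots, g_m \in \Aut(M)$, we construct conjugates with product $1$ directly, with no commutators and no Baire category.
\begin{itemize}
\item \textbf{Step 1:} Show that each $g_i$ moves a point in every infinite orbit of every stabiliser $G_{(A)}$.
\item \textbf{Step 2:} Encode finite approximations to the conjugates by edge-coloured graphs, which we call diagrams. Show that diagrams can be grown in such a way that at most one two-coloured cycle is about to close at any time.
\item \textbf{Step 3:} Show that adding a vertex to such a diagram is an amalgamation problem around a cycle of length at least $m-1$.
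\end{itemize}
Describing permutations with product $1$ by a graph on a surface is a classical idea. Moran used it for the infinite symmetric group in \cite{Mor85}.

\subsection{The structure of the paper}

\begin{itemize}
\item \textbf{Section \ref{s:cycle}} treats cycle amalgamation and carries out Step 1.
\item \textbf{Section \ref{s:diagrams}} carries out Step 2, which is purely combinatorial.
\item \textbf{Section \ref{s:main}} carries out Step 3 and proves Theorem A.
\item \textbf{Section \ref{s:examples}} proves Theorems B and C.
\item \textbf{Section \ref{s:sg}} proves Theorem D.
\item \textbf{Section \ref{s:qns}} lists what remains open.
\end{itemize}

\section{Cycle amalgamation and mobile automorphisms} \label{s:cycle}

\begin{notn}
Throughout, $M$ is a strong \Fr structure and $G = \Aut(M)$ acts on the left. We write $\bar b \equiv_A \bar c$ if $\bar b, \bar c$ lie in the same $G_{(A)}$-orbit, that is, if they have the same type over the finite set $A$. The type $\tp(y/A)$ is \emph{exterior} if $y \notin A$. By strong amalgamation, a tuple disjoint from $A$ can be moved off any finite set by an element of $G_{(A)}$. In particular, exterior types have infinitely many realisations.
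\end{notn}

\begin{lem} \label{l:monotone}
If $M$ has $k$-cycle amalgamation, then it has $(k+1)$-cycle amalgamation.
\end{lem}
\begin{proof}
Given a problem with sets $X, E_0, \ldots, E_k$, let $D$ be a strong amalgam of the two pieces containing $E_k$. Apply $k$-cycle amalgamation to $E_0, \ldots, E_{k-1}$, using the structure induced by $D$ on $X \cup E_{k-1} \cup E_0$. Then strongly amalgamate the result with $D$ over this set.
\end{proof}

\begin{prop} \label{p:bounded}
If $M$ has $k$-cycle amalgamation with $k$ odd, then $G_{(A \cap B)} = (G_{(A)} G_{(B)})^k$ for all finite $A, B \sub M$. Conversely, if $\ell \geq 2$ and $G_{(A \cap B)} = (G_{(A)} G_{(B)})^\ell$ for all finite $A, B \sub M$, then $M$ has $(2\ell - 1)$-cycle amalgamation.
\end{prop}
\begin{proof}
Let $k = 2j+1$ and $X = A \cap B$, and let $\bar a, \bar b$ enumerate $A \setminus X$, $B \setminus X$. Suppose first that $t \in G_{(X)}$ and that $t \bar a$ is disjoint from $\bar a$. Cycle amalgamation gives tuples $\bar e_0 = \bar a, \bar e_1, \ldots, \bar e_{2j} = t\bar a$ in $M$ such that all the pairs
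\[ (\bar a, \bar b),\ (\bar e_0, \bar e_1),\ (\bar e_2, \bar e_1),\ (\bar e_2, \bar e_3),\ \ldots,\ (\bar e_{2j}, \bar e_{2j-1}),\ (t\bar a, t\bar b) \]
have the same type over $X$. Consecutive pairs share their first and second entries alternately, so $t \in (G_{(A)} G_{(B)})^j G_{(A)}$. An arbitrary $t \in G_{(X)}$ is the product of two such elements $s$ and $s^{-1}t$, where $s \in G_{(X)}$ moves $\bar a$ off $\bar a \cup t\bar a$. This proves the first statement.

For the converse, let $k = 2\ell - 1$ and take a problem as in Definition \ref{d:cycle}. By strong amalgamation we may assume $X \sub M$ and find pairwise disjoint tuples $\bar b_0, \ldots, \bar b_k$ such that $(\bar b_i, \bar b_{i+1})$ is a copy of $(E_i, E_{i+1})$ over $X$, for $0 \leq i < k$. Take $t \in G_{(X)}$ with $t \bar b_k = \bar b_0$. Let $A$ consist of $X$ and the $\bar b_i$ with $i$ even, and let $B$ consist of $X$ and the $\bar b_i$ with $i$ odd. By hypothesis $t = t_0 \cdots t_k$, where $t_i$ fixes $X \cup \bar b_i$ pointwise. Put $\bar c_i = t_0 \cdots t_i \bar b_i$. Then $\bar c_k = \bar c_0$ and $(\bar c_i, \bar c_{i+1}) \equiv_X (\bar b_i, \bar b_{i+1})$. Finally, move each $\bar c_i$ in turn over $X$ and its two neighbours, so that the $k$ tuples become disjoint.
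\end{proof}

By Lemma \ref{l:monotone} and Proposition \ref{p:bounded}, cycle amalgamation of any length implies
\begin{equation} \label{e:gen}
\langle G_{(A)}, G_{(B)} \rangle = G_{(A \cap B)} \quad \text{for all finite } A, B \sub M.
\end{equation}

\begin{defn}
We call $g \in G$ \emph{mobile} if it moves some realisation of every exterior $1$-type over a finite set. By enlarging the finite set, one sees that $g$ then moves infinitely many realisations.
\end{defn}

For free amalgamation, the next result is \cite[Corollary 2.10]{MT11}.

\begin{prop} \label{p:mobile}
Suppose that $M$ is transitive and has $k$-cycle amalgamation, and that $G \neq \Sym(M)$. Then every non-trivial $g \in G$ is mobile.
\end{prop}
\begin{proof}
By (\ref{e:gen}), any two distinct point-stabilisers generate $G$, so $G$ is primitive. An infinite primitive group containing a non-trivial element of finite support contains the finitary alternating group (\cite[Theorem 3.3D]{DM96}). As $G$ is a proper closed subgroup of $\Sym(M)$, it follows that $g$ has infinite support.

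Suppose that $g$ fixes an infinite $G_{(A)}$-orbit $D$ pointwise, where $A$ is finite. Take $v$ with $gv \notin A \cup gA \cup \{v\}$, and take $h \in G$ fixing this set pointwise and moving $gv$. Then $g^{-1}h^{-1}gh$ moves $v$ and fixes $A \cup D$ pointwise. So $N = G_{(A \cup D)}$ is a non-trivial normal subgroup of $G_{(A)}$. Let $E$ be the set of points moved by $N$, and let $F = M \setminus (A \cup E)$. Both sets are non-empty and $G_{(A)}$-invariant.

\emph{Claim 1: each $h \in G_{(A)}$ is the product of an element of $G$ supported on $E$ and one supported on $F$.}
If $u \in N$ moves $e$, then the $G_{(A \cup \{e\})}$-conjugates of $u$ send $e$ to infinitely many points. So the $N$-orbits in $E$ are infinite. By Neumann's separation lemma (\cite{Neu76}), each finite $S \sub E$ is therefore disjoint from $uS$ for some $u \in N$. The group $N G_{(A \cup S)}$ contains $G_{(A \cup S)}$ and $G_{(A \cup uS)}$, so it equals $G_{(A)}$ by (\ref{e:gen}). Thus $h$ agrees on $S$ with an element of $N$. As $G$ is closed, it contains the permutation which agrees with $h$ on $E$ and is the identity elsewhere. The claim follows.

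\emph{Claim 2: for some $a \in A$, some orbit $O$ of $H = G_{(A \setminus \{a\})}$ meets both $E$ and $F$.}
By transitivity $A \neq \emp$, and by (\ref{e:gen}) the groups $G_{(A \setminus \{a\})}$ generate $G$. If the claim fails, then $tE \mathbin{\triangle} E$ is finite for all $t$ in these groups, and hence for all $t \in G$. But by transitivity $tE \cap F \neq \emp$ for some $t$. This set is $G_{(A \cup tA)}$-invariant and disjoint from $A \cup tA$, so it is infinite, a contradiction.

From now on $E$ and $F$ play symmetric roles. Let $P = Ha$. For $p = ha$ with $h \in H$, the sets $E_p = hE$ and $F_p = hF$ depend only on $p$, and we call them the \emph{sides} of $p$. For distinct $p, q \in P$, let $S(p,q)$ be the side of $p$ not containing $q$, and consider $I = S(p,q) \cap S(q,p)$. By Claim 1, each element of $H_p$ is a product of two elements, each supported on one side of $p$. The factor supported on $S(p,q)$ lies in $H_p \cap H_q$, and the other factor fixes $I$ pointwise. So $H_p$ preserves $I$. The same holds for $H_q$, and hence for $H$ by (\ref{e:gen}). As $I$ lies within one side of $p$, we conclude:
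\begin{equation} \label{e:sides}
S(p,q) \cap S(q,p) \text{ is disjoint from every $H$-orbit which meets both $E$ and $F$.}
\end{equation}

Suppose that $P$ misses one of $E$, $F$, say $F$. Then $S(p,q) = F_p$ for all distinct $p,q$. Take $x \in O \cap F$ and $h \in H_x$ with $ha \neq a$. Then $x \in F_a \cap F_{ha}$, contradicting (\ref{e:sides}).

So $P$ meets both $E$ and $F$. Take distinct $p_0, p_1 \in P$, and for $i \geq 1$ choose $p_{i+1}$ in $U_i = S(p_i, p_{i-1}) \cap P$. The set $U_{i+1}$ omits $p_i$ and $p_{i+1}$, and by (\ref{e:sides}) it misses $S(p_i, p_{i+1})$. Hence $U_{i+1} \subsetneq U_i$. Two of $U_1, U_2, U_3$ come from sides of the same kind, so without loss of generality $E_q \cap P \subsetneq E_p \cap P$ for some distinct $p, q \in P$. Cycle amalgamation over $A \setminus \{a\}$ gives points $q_i$ ($i \in \Z/k\Z$) with each $(q_i, q_{i+1})$ in the $H$-orbit of $(p,q)$. The sets $E_{q_i} \cap P$ then decrease strictly around a cycle, which is impossible.
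\end{proof}

\section{Diagrams} \label{s:diagrams}

In this section $m \geq 3$, and $g_i$ ($i \in \Z/m\Z$) are permutations of a set $\Omega$. We put $d = 1$ if $m \geq 4$, and $d = 2$ if $m = 3$.

\begin{defn}
Let $\Lambda_i$ be the multigraph on the set of \emph{nodes} $\Omega \times \{-,+\}$ in which $(y,-)$ is joined to $(y,+)$ by an edge of colour $i-1$, and to $(g_i y, +)$ by an edge of colour $i$. A cycle of $g_i$ of length $\ell$ gives a component with $2\ell$ nodes, which is a double edge if $\ell = 1$. An infinite cycle gives a two-way infinite path.

A \emph{diagram} is a pair $V = (A, X)$ of finite subsets of $\Omega^m$ such that each coordinate projection is injective on $A$ and on $X$, and
\[ g_i a_i = x_i \iff a_{i+1} = x_{i+1} \qquad (a \in A,\ x \in X,\ i \in \Z/m\Z). \]
When these equalities hold, we join $a$ to $x$ by an edge of colour $i$. This makes the disjoint union of $A$ and $X$ into a bipartite multigraph, with \emph{negative vertices} $A$ and \emph{positive vertices} $X$. In $\Lambda_i$, the vertex $a$ \emph{occupies} the node $(a_i, -)$ and the vertex $x$ occupies $(x_i,+)$. The other nodes are \emph{vacant}.
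\end{defn}

Thus the edges of $V$ of colours $i-1$ and $i$ are exactly the edges of $\Lambda_i$ between occupied nodes.

\begin{defn}
A \emph{slot} of $V$ is a pair $(v,c)$, where $v$ is a vertex with no edge of colour $c$. Its \emph{sign} is that of $v$. In each of $\Lambda_c$ and $\Lambda_{c+1}$, the slot corresponds to an edge leading to a connected component of the set of vacant nodes. These two components are the \emph{sides} of the slot.

A \emph{gap} is a finite side of a slot, and its \emph{size} is its number of nodes. A gap is a path, and the two edges leaving it correspond to two distinct slots, its \emph{ends}. A gap is \emph{short} if its size is at most $d$, and \emph{flat} if its size is $d+1$.

The \emph{slot graph} is the multigraph on the slots in which each flat gap is an edge joining its ends. Its degrees are at most $2$. We call $V$ \emph{convex} if it has no short gap and its slot graph has no cycle. The components of the slot graph are then paths, which we call \emph{rows}.
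\end{defn}

Colours and signs alternate along each $\Lambda_i$. So the ends of a gap of even size have equal colours and opposite signs, while the ends of a gap of odd size have different colours and equal signs.

\begin{defn} \label{d:moves}
A connected set of occupied nodes of $\Lambda_i$ is \emph{remote} if its component of $\Lambda_i$ has at least $2d+2$ nodes, and its distance from all other occupied nodes is at least $20$. A \emph{move} extends a diagram to a larger one in one of the following ways.
\begin{itemize}
\item \emph{Starting} a wholly vacant component $K$ of some $\Lambda_j$: add one vertex, with no edges, which occupies a node of $K$. If $K$ is a double edge, instead add two vertices which occupy $K$ and have no further edges.
\item \emph{Filling} a slot $(v,c)$: add one vertex, whose only edge has colour $c$ and goes to $v$.
\item \emph{Closing} a gap of size $d$ in some $\Lambda_j$: add $d$ vertices which occupy the gap and have edges only of colours $j-1$ and $j$.
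\end{itemize}
In each $\Lambda_i$, we require every connected component of the set of newly occupied nodes to be remote, unless it is adjacent to a previously occupied node or lies in $K$.
\end{defn}

One may picture a disc glued along each two-coloured cycle, so that $V$ becomes part of a surface with $m$ faces around each vertex. The tightest cases are the square tiling for $m = 4$ and the hexagonal tiling for $m = 3$, and a row is a straight stretch of the boundary. The next two lemmas describe the effect of moves. Their existence is the subject of later sections.

\begin{lem} \label{l:start}
Starting a component preserves convexity.
\end{lem}
\begin{proof}
By remoteness the old flat gaps are unchanged, and any new gap of size at most $d+1$ is the complement of a new node or edge in its component. The ends of such a gap are slots at new vertices.

If one vertex is added, these complements have size at least $2d+1 \geq d+2$, except in $K$, where the size is at least $3 \geq d+1$. So there is no short gap, and at most one new flat gap.

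If $K \sub \Lambda_j$ is a double edge, the new vertices occupy an edge in each of $\Lambda_{j-1}$ and $\Lambda_{j+1}$, and isolated nodes in the remaining graphs. The complements of these two edges have size at least $2d$. So they are not short, and can be flat only if $d = 1$. In that case their ends have colours $j-2$ and $j+1$ respectively. These colours differ as $m \geq 4$, so no cycle is created.
\end{proof}

\begin{lem} \label{l:row}
Let $V$ be convex, let $s_1, \ldots, s_r$ be a row listed in order, and let $\gamma_t$ be the flat gap with ends $s_t, s_{t+1}$. Let $1 \leq u \leq r$. Suppose that $V_1$ is obtained from $V$ by filling $s_1$, and that for $1 \leq t < u$ the diagram $V_{t+1}$ is obtained from $V_t$ by closing the vacant part of $\gamma_t$.
\begin{enumerate}[label=(\roman*)]
\item If $u < r$, then the vacant part of $\gamma_u$ has size $d$ and is the only short gap of $V_u$.
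\item If $u = r$, then $V_u$ is convex.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\gamma_0$ and $\gamma_r$ be the remaining sides of $s_1$ and $s_r$ in $V$. Each is infinite or has size at least $d+2$. All the $s_t$ have the same colour if $d = 1$, and the same sign if $d = 2$. So if $\gamma_0 = \gamma_r$, then the size of this gap has the parity of $d+1$, and is at least $d+3$.

Let $c_t$ be the colour of $s_t$, and let $v_t$ be the new vertex attached at $s_t$. It occupies an end node of each of $\gamma_{t-1}$ and $\gamma_t$. If $d = 2$, let $v_t'$ be the vertex occupying the middle node of $\gamma_t$, for $1 \leq t < r$. The other nodes occupied by new vertices form connected sets which we call \emph{islands}. We list them, omitting any vertex which is undefined or has not yet been added.
\begin{itemize}
\item Let $d = 1$, and write $c$ for the common value of the $c_t$. The edges $v_t v_{t+1}$ take the colours $c+1$ and $c-1$ alternately. As $m \geq 4$, no $\Lambda_i$ uses both of these colours. So each island is a single node or is occupied by a pair $v_t, v_{t+1}$, and each such pair gives one island.
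\item Let $d = 2$. Any three consecutive colours $c_t$ are distinct. The edge $v_t v_t'$ has colour $c_{t+1}$, and $v_t' v_{t+1}$ has colour $c_t$. So there is one island for each $t$. It is occupied by the path $v_{t-1}', v_t, v_t'$, in the graph $\Lambda_i$ which does not use $c_t$.
\end{itemize}
Each island has at most $d+1$ nodes, and arises from a remote set by adding at most one node. All other newly occupied nodes are within distance $2$ of nodes occupied by $V$. So each island is at distance more than $10$ from all other occupied nodes. Hence a gap of $V_u$ of size at most $d+1$ is one of the following:
\begin{enumerate}[label=(\alph*)]
\item a flat gap of $V$ which is still wholly vacant;
\item the vacant part of $\gamma_0$ or of $\gamma_u$;
\item the complement of an island in its component.
\end{enumerate}
In case (c) the component has at least $2d+2$ nodes, so the gap is flat and the island has exactly $d+1$ nodes. In case (b) the size is at least $d+1$ by the first paragraph, except for $\gamma_u$ with $u < r$, where it is $d$. This proves (i), and shows that $V_r$ has no short gap.

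Now consider a cycle in the slot graph of $V_r$. A gap of kind (b) has an end at $v_1$ or $v_r$, say at $v_1$. The other side of this slot borders an island containing $v_1$, and this island has at most $d$ nodes. For $d = 2$ this is clear from the list. For $d = 1$ it holds because the slot and the edge $v_1v_2$, if there is one, have the two different colours $c \pm 1$. So this other side is not a flat gap, and the cycle contains no gap of kind (b).

Gaps of kind (a) join slots at old vertices, and gaps of kind (c) join slots at new vertices. As $V$ is convex, the cycle must consist of gaps of kind (c). But these join slots at consecutive terms of $v_1, v_2, \ldots$ (if $d = 1$) or of $v_1', v_2', \ldots$ (if $d = 2$), with at most one gap for each consecutive pair. So they form no cycle.
\end{proof}

\section{Products of conjugacy classes} \label{s:main}

We now take $\Omega = M$ and $g_i \in G$.

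\subsection{Coherent diagrams}

\begin{defn}
A pair $V = (A,X)$ of finite subsets of $M^m$ is \emph{coherent} if there are $t_i \in G$ such that
\[ t_i x_i = x_{i+1} \quad \text{and} \quad t_i g_i a_i = a_{i+1} \qquad (x \in X,\ a \in A,\ i \in \Z/m\Z). \]
A coherent pair is automatically a diagram. We write $A_i$, $X_i$ for the projections of $A$, $X$ to coordinate $i$, and put
\[ L_i = A_i \cup X_i, \qquad R_i = g_i A_i \cup X_i. \]
Thus $t_i R_i = L_{i+1}$ and $t_i X_i = X_{i+1}$. We call $y \in M$ \emph{remote in coordinate $i$} if its $g_i$-cycle has length greater than $d$ and $g_i^j y \notin L_i$ for $|j| \leq 20$.
\end{defn}

Such a point is far enough from the occupied nodes that a new node $(y, \pm)$ of $\Lambda_i$, or a new edge at that node, is remote. Adding $y \in M^m$ to $X$ preserves coherence exactly when, for every $i$,
\begin{equation} \tag{$\ast_i$}
y_{i+1} \equiv_{L_{i+1}} t_i y_i.
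\end{equation}
If $z \in (L_i \cap R_i) \setminus X_i$, then $(z,+)$ is a vacant node of $\Lambda_i$ whose neighbours are occupied. Hence:
\begin{equation} \label{e:LR}
\text{if $\Lambda_i$ has no short gap, then } L_i \cap R_i = X_i.
\end{equation}

We shall use two symmetries. We may rotate the indices. We may also exchange $A$ with $X$ while replacing each $g_i$ by $g_i^{-1}$ and each $t_i$ by $t_i g_i$, which merely reverses all signs.

\begin{lem} \label{l:limit}
Let $\mc{V}$ be a non-empty family of coherent diagrams. Suppose that, for each $V \in \mc{V}$, each slot of $V$ receives an edge in some extension in $\mc{V}$, and each component of each $\Lambda_i$ has an occupied node in some extension in $\mc{V}$. Then there are conjugates $g_i'$ of the $g_i$ with $g_m' \cdots g_1' = 1$.
\end{lem}
\begin{proof}
Any given node can be occupied by passing to an extension in $\mc{V}$: first occupy a node of its component, and then use induction on the distance. So there is a chain in $\mc{V}$ whose union $(A,X)$ occupies every node. All coordinate projections of $A$ and $X$ are then bijections onto $M$. The permutation $t_i : x_i \mapsto x_{i+1}$ ($x \in X$) agrees with an automorphism on each finite set, so $t_i \in G$. By the definition of a diagram, $t_i g_i a_i = a_{i+1}$ for all $a \in A$. Therefore
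\[ t_m \cdots t_1 = 1 \quad \text{and} \quad (t_m g_m) \cdots (t_1 g_1) = 1. \]
Put $h_i = t_{i-1} \cdots t_1$ for $1 \leq i \leq m+1$, so that $h_1 = h_{m+1} = 1$ and $t_i = h_{i+1} h_i^{-1}$. Then the elements $g_i' = h_i^{-1} g_i h_i$ are as required.
\end{proof}

\subsection{Adding a vertex}

\begin{lem} \label{l:extend}
Suppose that $M$ has $k$-cycle amalgamation, that $m \geq k+1$ and that each $g_i$ is mobile. Let $V$ be coherent, let $1 \leq s \leq 3$, and suppose that $\Lambda_{s+1}, \ldots, \Lambda_m$ have no short gaps. Let $y_1, \ldots, y_s \in M$ satisfy $(\ast_i)$ for $1 \leq i < s$, with $y_1 \notin L_1$ and $y_s \notin R_s$. Then there are $y_{s+1}, \ldots, y_m$, remote in their coordinates, such that $(\ast_i)$ holds for all $i$.
\end{lem}
\begin{proof}
Identify each $X_i$ with $X$. Let $B_i = R_i \setminus X_i$, which $t_i$ identifies with $L_{i+1} \setminus X_{i+1}$. Take disjoint copies of $X, B_s, \ldots, B_m$ and one further point $y$. We define a cycle amalgamation problem with the following pieces:
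\begin{itemize}
\item $X \cup \{y\} \cup B_s$ is a copy of $R_s \cup \{y_s\}$;
\item $X \cup B_{i-1} \cup B_i$ is a copy of $L_i \cup R_i$ for $s < i \leq m$, which makes sense by (\ref{e:LR});
\item $X \cup B_m \cup \{y\}$ is a copy of $L_1 \cup \{y_1\}$.
\end{itemize}
The pieces agree on $X \cup B_i$ because $t_i \in G$, and on $X \cup \{y\}$ by the assumed conditions $(\ast_i)$. The cycle has length $m - s + 2 \geq k$, so by Lemma \ref{l:monotone} there is a solution. For $s < i \leq m$, its restriction to $X \cup B_{i-1} \cup B_i \cup \{y\}$ specifies an exterior $1$-type over $L_i \cup R_i$. As $g_i$ is mobile and $d = 1$, this type has a remote realisation $y_i$. For $s \leq i \leq m$, both sides of $(\ast_i)$ are described by the structure on $X \cup B_i \cup \{y\}$, so $(\ast_i)$ holds.
\end{proof}

The following result does not need transitivity.

\begin{thm} \label{t:mobile}
Let $M$ be a strong \Fr structure with $k$-cycle amalgamation. If $m \geq k+1$ and $g_1, \ldots, g_m \in \Aut(M)$ are mobile, then there are conjugates $g_i'$ of the $g_i$ with $g_m' \cdots g_1' = 1$.
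\end{thm}
\begin{proof}
Let $V$ be coherent. We show that moves can be made coherently, using the symmetries to fix signs and indices.

\emph{Closing.} Suppose that $\{(z,+)\} \sub \Lambda_2$ is the only short gap of $V$. Put $y_1 = t_1^{-1} z$, $y_2 = z$ and $y_3 = t_2 z$. Then $y_1 \in R_1 \setminus X_1$ and $y_3 \in L_3 \setminus X_3$. By (\ref{e:LR}) we have $y_1 \notin L_1$ and $y_3 \notin R_3$. Apply Lemma \ref{l:extend} with $s = 3$.

\emph{Filling.} Suppose that $V$ is convex and that $(a,1)$ is a slot with $a \in A$. Put $y_1 = g_1 a_1 \in R_1 \setminus X_1$ and $y_2 = a_2 \in L_2 \setminus X_2$. By (\ref{e:LR}), Lemma \ref{l:extend} applies with $s = 2$.

\emph{Starting.} Suppose that $V$ is convex and that $(y_1, +)$ lies in a vacant component $K$ of $\Lambda_1$. Apply Lemma \ref{l:extend} with $s = 1$. If $K$ is a double edge, its other node is now the only short gap, and we close it as above.

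In each case, remoteness of the remaining coordinates ensures that the new vertex has no unwanted edges. By Lemmas \ref{l:start} and \ref{l:row}, the family of convex coherent diagrams satisfies the hypotheses of Lemma \ref{l:limit}. It is non-empty, as it contains the empty diagram.
\end{proof}

\subsection{Sharpness}

Let $\mb{U}_D$ be the \Fr limit of the finite metric spaces with non-zero distances in $\{1, \ldots, D\}$. It is transitive and strong.

\begin{lem} \label{l:metric}
For $k \geq 3$, the space $\mb{U}_{k-1}$ has $k$-cycle amalgamation.
\end{lem}
\begin{proof}
Regard the union of the pieces as a weighted graph, and take its path metric truncated at $k-1$. This is a solution unless some cycle of the graph has an edge longer than all its other edges together. Take such a cycle with as few vertices as possible. It has no chord, and it has at most $k-1$ vertices, so $k \geq 4$. It is not a triangle, since every triangle then lies in one piece. A chordless cycle on at least four vertices avoids $X$ and meets each $E_i$ at most once. So it has exactly $k$ vertices, a contradiction.
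\end{proof}

\begin{lem} \label{l:involution}
For $1 \leq \varepsilon \leq D$, some involution in $\Aut(\mb{U}_D)$ moves every point by exactly $\varepsilon$. Likewise, some involution of the generic triangle-free graph sends every vertex to a neighbour.
\end{lem}
\begin{proof}
Let $S$ be a finite structure in the age with an involution $g$ of the required kind, and let $S \cup \{y\}$ be a one-point extension. Add a further point $gy$. Relate it to each $z \in S$ as $y$ is related to $gz$, and relate it to $y$ in the required way. Each triple $\{y, gy, z\}$ is isomorphic to $\{z, gz, y\}$. As both ages are defined by conditions on triples, the new structure is in the age. Starting from $\emp$ and treating every one-point extension eventually, we obtain the \Fr limit together with the involution.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $C_1, \ldots, C_k$ be non-trivial classes and let $f \neq 1$. By Proposition \ref{p:mobile} and Theorem \ref{t:mobile} with $m = k+1$, some conjugate of $f$ lies in $C_1 \cdots C_k$. This set is closed under conjugation, so it contains $f$.

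By Lemma \ref{l:metric}, this applies to $\mb{U}_{k-1}$. In Lemma \ref{l:involution}, let $C$ be the class of an involution with $\varepsilon = 1$, and $C'$ the class of one with $\varepsilon = k-1$. By the triangle inequality, no element of $C^{k-2} C'$ has a fixed point. Point-stabilisers are non-trivial, so $\kappa(\Aut(\mb{U}_{k-1})) = k$.
\end{proof}

\section{Hypertournaments and free amalgamation} \label{s:examples}

The arguments for $4$-cycles below are close to the proofs of $\mathrm{NSOP}_4$ for free amalgamation (\cite{Con17}) and for $\mb{W}$ (\cite{Mig24}). The completion used for $\Forb(\mc{P})$ is that of \cite[Section 3]{Kon26}.

\begin{lem} \label{l:ht}
The generic $n$-hypertournament and the generic even $n$-hypertournament have $3$-cycle amalgamation. If $\mc{P}$ is a family of pair-cancelling $n$-hypertournaments, then the \Fr limit of $\Forb(\mc{P})$ has $4$-cycle amalgamation.
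\end{lem}
\begin{proof}
For $\mb{T}_n$, orient arbitrarily the $n$-sets which lie in no piece.

For the even case, fix a linear order. An even hypertournament is then an $\mb{F}_2$-valued function on $n$-sets whose sum over the $n$-subsets of each $(n+1)$-set vanishes. Given a point $v$, such a function is determined by its values on the $n$-sets containing $v$, and these values may be chosen freely. So if there is $v \in X$, we extend the prescribed values on the sets containing $v$ arbitrarily, and obtain a solution. Now let $X = \emp$. We may assume that each $E_i$ contains a point $v_i$. A solution for $(\{v_0\}, E_1, E_2)$ turns the original problem into one for $(E_0 \setminus \{v_0\}, E_1, E_2)$ over $\{v_0\}$, which we can solve. Repeating this reduction, we may assume that each $E_i$ is a singleton. This case is trivial, as $n \geq 3$.

For $\Forb(\mc{P})$, call a pair of points \emph{diagonal} if it meets both $E_i$ and $E_{i+2}$ for some $i \in \Z/4\Z$. A set lies in a piece exactly when it contains no diagonal pair. Order the points linearly, and also order the diagonal pairs linearly. Given an $n$-set containing a diagonal pair, let $v < w$ be its least diagonal pair, list its other points increasingly as $\bar u$, and make $(\bar u, v, w)$ an edge. A subset which lies in no piece is then not pair-cancelling, as witnessed by its least diagonal pair. So the resulting structure is in $\Forb(\mc{P})$.
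\end{proof}

Every strong \Fr structure has an automorphism with exactly one fixed point. Indeed, in a back-and-forth starting from $v \mapsto v$ there are infinitely many choices at each step, so further fixed points can be avoided. Moreover:
\begin{equation} \label{e:inv}
\text{a permutation $f$ with exactly one fixed point is not a product of two fixed-point-free involutions.}
\end{equation}
This holds because each factor would conjugate $f$ to $f^{-1}$, and so would preserve its set of fixed points.

\begin{lem} \label{l:lower}
For each $n \geq 2$ there are non-trivial $f, g \in \Aut(\mb{T}_n)$ such that $f$ is not a product of at most two conjugates of $g$.
\end{lem}
\begin{proof}
Let $\Gamma = \langle g \rangle$ have order $3$ if $n \equiv 2 \pmod 4$, and order $2$ otherwise. In the first case write $n = 2r$. We construct a free action of $\Gamma$ on $\mb{T}_n$ such that, in the first case,
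\begin{equation} \label{e:paired}
(y_1, gy_1, \ldots, y_r, gy_r) \text{ is an edge whenever its entries are distinct.}
\end{equation}
In a free $\Gamma$-set, $g$ permutes each invariant $n$-set evenly, so each orbit of $n$-sets can be oriented invariantly. Condition (\ref{e:paired}) concerns the $n$-sets which meet every $\Gamma$-orbit in $0$ or $2$ points. It orients them invariantly, and without ambiguity, since exchanging two pairs is an even permutation.

Suppose that a finite free $\Gamma$-set $S$ has been oriented in this way, and let $S \cup \{y\}$ be a one-point extension. Add a regular orbit $\Gamma y$. The $n$-subsets of $S \cup \{y\}$ containing $y$ lie in distinct regular orbits, and (\ref{e:paired}) does not concern them. So the orientation extends suitably to $S \cup \Gamma y$. Iterating as in Lemma \ref{l:involution} gives the action.

If $g$ has order $2$, take $f$ with exactly one fixed point and use (\ref{e:inv}). Otherwise take any $f \neq 1$ with at least $3r$ fixed points. Then $f$ is not conjugate to $g$. Suppose that $f = g'g''$ for conjugates $g', g''$ of $g$, and note that these also satisfy (\ref{e:paired}). Choose fixed points $y_1, \ldots, y_r$ of $f$ in distinct $g''$-orbits, and put $z_i = g''y_i$, so that $y_i = g'z_i$. Both $(y_1, z_1, \ldots, y_r, z_r)$ and $(z_1, y_1, \ldots, z_r, y_r)$ are then edges. This is impossible, as $r$ is odd.
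\end{proof}

\begin{proof}[Proof of Theorem B]
Each of the structures is transitive and strong, and has no transposition as an automorphism. So the upper bounds follow from Theorem A and Lemma \ref{l:ht}. Lemma \ref{l:lower} gives the lower bound in (i).
\end{proof}

\begin{proof}[Proof of Theorem C]
Take a $4$-cycle amalgamation problem. Freely amalgamate the two pieces containing $E_1$, and likewise the two pieces containing $E_3$. Both results induce on $X \cup E_0 \cup E_2$ the free amalgam over $X$, so they can be amalgamated over this set. Hence Theorem A applies with $k = 4$.

For the generic triangle-free graph, take $g$ from Lemma \ref{l:involution}, and let $f$ have exactly one fixed point. A fixed point of a product of three conjugates of $g$ would lie on a triangle. Together with (\ref{e:inv}), this shows that $f$ is not a product of at most three conjugates of $g$.
\end{proof}

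\section{The semigeneric tournament} \label{s:sg}

Consider oriented graphs in which non-adjacency is an equivalence relation, whose classes are called \emph{parts}. We write $[y]$ for the part of $y$, and $[S]$ for the set of parts meeting $S$. For $[u] \neq [v]$, let $e(u,v) \in \mb{F}_2$ be $1$ if $u \to v$ and $0$ otherwise. The \emph{semigeneric tournament} $\mb{S}$ (\cite{Che98}) is the \Fr limit of the finite such graphs which satisfy the \emph{parity condition}
\[ e(u,v) + e(u,v') + e(u',v) + e(u',v') = 0 \qquad \text{whenever } [u] = [u'] \neq [v] = [v']. \]
It is strong. We prove Theorem D by applying Section \ref{s:diagrams}, with $m = 3$, to points and to parts simultaneously.

\subsection{Types}

By the parity condition, the exterior $1$-types over a finite set $S \sub \mb{S}$ are of two kinds.
\begin{itemize}
\item A \emph{new} type says that $[y] \notin [S]$, and prescribes an arbitrary function $e(y, \cdot)$ on $S$.
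\item An \emph{old} type says that $[y] = [s]$ for some $s \in S$, and that $e(y,z) = e(s,z) + \delta([z])$ for $z \in S \setminus [s]$. Here $\delta : [S] \setminus \{[s]\} \to \mb{F}_2$ is arbitrary.
\end{itemize}

\begin{lem} \label{l:glue}
Let $S, S'$ be finite with $[S] \cap [S'] = [S \cap S']$. Let $p, p'$ be exterior $1$-types over $S, S'$ with the same restriction to $S \cap S'$. Suppose that both are new, or that this restriction is old. Then $p$ and $p'$ have a common exterior extension to $S \cup S'$, of the same kind.
\end{lem}
\begin{proof}
In the first case, take the union of the two functions $e(y, \cdot)$. In the second, choose $s \in S \cap S'$ in the part of $y$, and take the union of the two functions $\delta$.
\end{proof}

The first paragraph of the next proof is the argument of \cite[Lemmas 7.12--7.14]{BSWY26}. The control of $e(y,gy)$ in (ii) is what separates $\mb{S}$ from the structures in Lemma \ref{l:lower}.

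\begin{lem} \label{l:sgmove}
Let $g \in \Aut(\mb{S}) \setminus \{1\}$, and let $p$ be an exterior $1$-type over a finite set $S$.
\begin{enumerate}[label=(\roman*)]
\item If $p$ is old, then it has infinitely many realisations $y$ with $g^2 y \neq y$.
\item If $p$ is new and $\varepsilon \in \mb{F}_2$, then infinitely many parts contain a realisation $y$ with $g^2[y] \neq [y]$ and $e(y,gy) = \varepsilon$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $f$ be an automorphism moving a point $v$. Then $f$ moves each point $u$ with $e(u,v) \neq e(u,fv)$, and infinitely many parts contain infinitely many such $u$. So there are $u, u'$ in a common part such that $u, u', fu, fu'$ are distinct and lie outside $S$. If $p$ is new, extend it to a new type saying that $e(y,u) = e(y,u')$ and $e(y,fu) \neq e(y,fu')$. A realisation satisfies $e(fy,fu) = e(fy,fu')$, so $f[y] \neq [y]$ by the parity condition. Such realisations occur in infinitely many parts. In particular $f$ moves infinitely many parts. Also $f^2 \neq 1$, since $f$ cannot reverse the edge between $y$ and $fy$. If $p$ is old, take $w$ such that $[w], [fw]$ are distinct and outside $[S]$, and extend $p$ so that $e(y,w) \neq e(y,fw)$. Then $f$ moves every realisation.

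Thus $g^2 \neq 1$. Taking $f = g^2$ gives (i), and gives (ii) apart from the value of $e(y,gy)$. So let $y'$ realise the new type $p$, with $g^2[y'] \neq [y']$. Discarding finitely many parts, we may assume that the three distinct parts $[g^{-1}y']$, $[y']$, $[gy']$ lie outside $[S]$. Let $y$ realise the old type over $S \cup \{g^{-1}y', y', gy'\}$ with $s = y'$, where $\delta$ is $1$ on $[gy']$ and $0$ elsewhere. Then $y$ realises $p$, and
\[ e(y', gy) = e(g^{-1}y', y) = e(g^{-1}y', y') = e(y', gy'). \]
By the parity condition, $e(y,gy) = e(y,gy') = e(y',gy') + 1$. So one of $y$, $y'$ is as required.
\end{proof}

\subsection{Adding one or two vertices}

Fix non-trivial $g_1, g_2, g_3 \in \Aut(\mb{S})$, so that $m = 3$ and $d = 2$. The $g_i$ also permute the parts, giving graphs $\bar\Lambda_i$. A coherent diagram $V$ projects to a diagram $\bar V$ for these permutations. Remote parts are defined in the same way as remote points, and every point of a remote part is remote. By Lemma \ref{l:sgmove}, in each coordinate every exterior $1$-type has a remote realisation, and every new type has a realisation in a remote part.

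In the next two lemmas, $V$ is coherent, and neither $\Lambda_3$ nor $\bar\Lambda_3$ has a short gap.

\begin{lem} \label{l:one}
Let $y_1 \notin L_1$ and $y_2 \notin R_2$ satisfy $(\ast_1)$. Suppose that either
\begin{enumerate}[label=(\alph*)]
\item $[y_1] \in [X_1]$, or
\item $[y_1] \notin [L_1]$ and $[y_2] \notin [R_2]$.
\end{enumerate}
Then there is $y_3$, remote in coordinate $3$, such that adding $(y_1,y_2,y_3)$ to $X$ preserves coherence. In case (b), we can take $[y_3]$ remote.
\end{lem}
\begin{proof}
We need $y_3$ to realise the exterior types $\tp(t_2 y_2/L_3)$ and $\tp(t_3^{-1} y_1/R_3)$. They agree on $X_3$ by $(\ast_1)$. By (\ref{e:LR}) and its analogue for parts, $L_3 \cap R_3 = X_3$ and $[L_3] \cap [R_3] = [X_3]$. Apply Lemmas \ref{l:glue} and \ref{l:sgmove}.
\end{proof}

\begin{lem} \label{l:two}
Let $w \notin L_1$, and let $(a_2, x_2) \equiv_{L_2} (t_1 g_1 w, t_1 w)$, where $g_2 a_2$ and $x_2$ are distinct and lie outside $R_2$. Suppose that either
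\begin{enumerate}[label=(\alph*)]
\item $[w] \in [A_1] \cap [X_1]$, or
\item $[w] \notin [L_1]$, and the parts $[g_2 a_2]$ and $[x_2]$ are distinct and lie outside $[R_2]$.
\end{enumerate}
Then there is $y$, remote in coordinate $3$, such that adding $(w, a_2, y)$ to $A$ and $(w, x_2, g_3 y)$ to $X$ preserves coherence. In case (b), we can take $[y]$ remote.
\end{lem}
\begin{proof}
Write $g = g_3$, $y' = t_2 g_2 a_2$ and $y'' = t_2 x_2$. Coherence amounts to
\begin{equation} \label{e:pair}
(y, gy) \equiv_{L_3} (y', y'') \quad \text{and} \quad gy \equiv_{R_3} t_3^{-1} w.
\end{equation}
Put $S_1 = X_3$, $S_2 = A_3$, $S_3 = g^{-1} X_3$ and $S_4 = g^{-1} A_3$, and consider the exterior types
\[ p_1 = \tp(y' / S_1 \cup S_2), \qquad p_2 = \tp(g^{-1} t_3^{-1} w / S_2 \cup S_3), \qquad p_3 = \tp(g^{-1} y'' / S_3 \cup S_4). \]
Regarding $A_i$ and $X_i$ as tuples indexed by $A$ and $X$, we have
\begin{align*}
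(A_3, y') &\equiv (A_2, a_2) \equiv (A_1, w) \equiv (A_3, g^{-1} t_3^{-1} w), \\
(X_3, y'') &\equiv (X_2, x_2) \equiv (X_1, w) \equiv (X_3, t_3^{-1} w).
\end{align*}
So $p_1, p_2$ agree on $S_2$, and $p_2, p_3$ agree on $S_3$. In case (a) both of these restrictions are old, and in case (b) all three types are new.

A point $z$ lies in $S_1, S_2, S_3, S_4$ according as the consecutive nodes $(z,+)$, $(z,-)$, $(gz,+)$, $(gz,-)$ of $\Lambda_3$ are occupied. As there is no gap of size at most $2$, the set $\{j \mid z \in S_j\}$ is an interval. Hence
\[ (S_1 \cup S_2) \cap (S_2 \cup S_3) = S_2, \qquad (S_1 \cup S_2 \cup S_3) \cap (S_3 \cup S_4) = S_3. \]
The same argument in $\bar\Lambda_3$ gives these identities for the sets $[S_j]$. Two applications of Lemma \ref{l:glue} now yield a common extension of $p_1, p_2, p_3$. Let $y$ be a remote realisation of it.

As the language is binary, (\ref{e:pair}) holds provided that $y$ is related to $gy$ as $y'$ is to $y''$. In case (b) we have $[y'] \neq [y'']$, and by Lemma \ref{l:sgmove}(ii) we may choose $y$ in a remote part with $e(y,gy) = e(y',y'')$. In case (a), the parts $[y] = [y']$ and $[gy] = [y'']$ meet $L_3$. If they coincide, then both pairs consist of two distinct points of one part. If not, then by the parity condition the types of the two points over $L_3$ determine the edge between them.
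\end{proof}

\subsection{The construction}

We always list a row in the direction in which its colours increase, so that $c_{t+1} = c_t + 1$ in Lemma \ref{l:row}. Then $\gamma_t$ lies in $\Lambda_{c_t+1}$, and the two nodes to be closed are joined by an edge of colour $c_t$. After rotating the indices, every gap that we close therefore has the form $\{(w,-),(w,+)\} \sub \Lambda_1$, or the corresponding form in $\bar\Lambda_1$.

\begin{lem} \label{l:gap}
Let $V$ be coherent. Suppose that $\{(w,-),(w,+)\}$ is a gap of $\Lambda_1$, and that $\Lambda_2$ has no short gap. Put $a_2 = t_1 g_1 w$ and $x_2 = t_1 w$. Then $g_2 a_2$ and $x_2$ are distinct and lie outside $R_2$. The same statement holds for parts and $\bar V$.
\end{lem}
\begin{proof}
We have $g_1 w \in X_1 \setminus g_1 A_1$ and $w \in g_1 A_1 \setminus X_1$. So $a_2 \in X_2 \setminus A_2$ and $x_2 \in A_2 \setminus X_2$. Thus $(a_2,-)$ and $(x_2,+)$ are vacant nodes of $\Lambda_2$ whose neighbours along colour $1$ are occupied. As there is no short gap, their neighbours along colour $2$ are vacant, and they are not joined to each other in colour $2$. This is the required conclusion. The proof for parts is identical.
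\end{proof}

Call $V$ \emph{good} if it is coherent and both $V$ and $\bar V$ are convex.

\begin{lem} \label{l:parts}
Let $V$ be good. Any finite set of nodes of the graphs $\bar\Lambda_i$ is occupied in some good extension of $V$ in which each row of $V$ is still a row.
\end{lem}
\begin{proof}
We realise the moves of $\bar V$ in Lemmas \ref{l:start} and \ref{l:row} by coherent extensions of $V$. Each part contains points which are remote in any given coordinate, by Lemma \ref{l:sgmove}(i).

\emph{Filling} the slot of colour $1$ at the image of $a \in A$. Take a remote $y_1 \in [g_1 a_1]$, and a remote realisation $y_2$ of $\tp(t_1 y_1/L_2)$. Then $[y_1] \in [R_1] \setminus [X_1]$ and $[y_2] \in [L_2] \setminus [X_2]$. By (\ref{e:LR}) for parts, Lemma \ref{l:one}(b) applies.

\emph{Starting} a component of $\bar\Lambda_1$ which contains $(P,+)$ and is not a double edge. Take a remote $y_1 \in P$. The type $\tp(t_1 y_1/L_2)$ is new, so it has a realisation $y_2$ in a remote part. Apply Lemma \ref{l:one}(b).

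\emph{Closing} a gap, or \emph{starting} a double edge, of the form $\{(P,-),(P,+)\} \sub \bar\Lambda_1$. Take a remote $w \in P$. Then $t_1 g_1 w$ and $t_1 w$ are distinct points outside $L_2$. Choose $a_2$ and then $x_2$ so that $(a_2,x_2) \equiv_{L_2} (t_1 g_1 w, t_1 w)$. We take $a_2$ remote, and $x_2$ remote even after $a_2$ is added to $L_2$. For a gap, the parts $[a_2] = t_1 g_1 P$ and $[x_2] = t_1 P$ satisfy the hypothesis of Lemma \ref{l:two}(b), by Lemma \ref{l:gap}. For a double edge, the type of $a_2$ is new, so we may take the part $[a_2] = [x_2]$ remote, and the hypothesis holds again. Apply Lemma \ref{l:two}(b).

In each case $\bar V$ undergoes the required move. In each $\Lambda_i$, the newly occupied nodes form remote sets with at most two nodes. Such sets neither create nor alter a gap of size at most $3$, so $V$ remains convex and keeps its rows. By Lemmas \ref{l:start} and \ref{l:row}, we can therefore meet any component of $\bar\Lambda_i$, and give an edge to any slot of $\bar V$, in a good extension. As in Lemma \ref{l:limit}, this lets us occupy any given nodes.
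\end{proof}

\begin{proof}[Proof of Theorem D]
We check that the good diagrams satisfy the hypotheses of Lemma \ref{l:limit}. The empty diagram is good. Let $V$ be good.

First let $(w,+)$ lie in a component $K$ of $\Lambda_1$. By Lemma \ref{l:parts} we may assume that $[w] \in [A_1] \cap [X_1]$. Suppose that $K$ is still vacant, and let $z$ be a remote realisation of $\tp(t_1 w/L_2)$. If $g_1 w \neq w$, apply Lemma \ref{l:one}(a) with $y_1 = w$ and $y_2 = z$. If $g_1 w = w$, apply Lemma \ref{l:two}(a) with $a_2 = x_2 = z$. This starts $K$ and leaves $\bar V$ unchanged, so the result is good by Lemma \ref{l:start}.

Now take a slot of $V$, and consider its row. By Lemma \ref{l:parts}, we may pass to a good extension in which this is still a row, and in which every node within distance $2$ of an originally occupied node has an occupied image in $\bar\Lambda_i$. We then carry out the moves of Lemma \ref{l:row}. Up to symmetry the first slot is $(a,1)$ with $a \in A$. We fill it by Lemma \ref{l:one}(a) with $y_1 = g_1 a_1$ and $y_2 = a_2$, where $y_1 \notin L_1$ and $y_2 \notin R_2$ by (\ref{e:LR}). Each subsequent gap is the only short gap, and we close it by Lemmas \ref{l:gap} and \ref{l:two}(a). These moves leave $\bar V$ unchanged. So the result is good, and the given slot has received an edge.

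By Lemma \ref{l:limit}, any three non-trivial automorphisms of $\mb{S}$ have conjugates with product $1$. Hence $\kappa(\Aut(\mb{S})) \leq 2$. There are non-trivial automorphisms with exactly one fixed point and with more than one, so $\kappa(\Aut(\mb{S})) \neq 1$.
\end{proof}

\section{Further questions} \label{s:qns}

We have not determined the exact value of $\kappa$ in parts (ii) and (iii) of Theorem B, except for $\mb{T}_n$ itself.

\begin{qn}
Is $\kappa(\Aut(\mb{W})) = 3$?
\end{qn}

Our proof uses no expansion of $\mb{W}$. So the other half of \cite[Question 8.3]{BSWY26}, which asks for a finite-language \Fr expansion of $\mb{W}$ with a SWIR, remains open.

By Lemma \ref{l:ht}, Kone\v{c}n\'y's conjecture would give a positive answer to the next question. A positive answer would yield simplicity without a classification.

\begin{qn}
Let $n \geq 3$. Apart from the dense circular order, is every countably infinite ultrahomogeneous $n$-hypertournament strong, with $k$-cycle amalgamation for some $k$?
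\end{qn}

Finally, cycle amalgamation fails in the presence of a definable linear order, so Theorem A says nothing about ordered structures.

\begin{qn}
Can the method of diagrams be adapted to determine $\kappa$ for the generic ordered graph, or for the generic poset?
\end{qn}

\end{document}
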